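\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\ZZ{{\mathbb Z}}
\def\CA{{\mathcal A}}
\def\CH{{\mathcal H}}
\def\CN{{\mathcal N}}
\def\CP{{\mathcal P}}
\def\CQ{{\mathcal Q}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\vi{\varphi}
\def\ve{\varepsilon}
\def\ii{{\mathrm i}}
\def\proj{\operatorname{proj}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Best approximation on the unit ball in $L^p$]
{Best Polynomial Approximation on the Unit Ball in Weighted $L^p$ Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E_n(f)_{p,\mu}$ be the distance from $f$ to the polynomials of degree at most $n$ in the norm
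$\|(1-\|x\|^2)^{\mu/2}f\|_{L^p(\BB^d)}$. We prove that
$$
E_n(f)_{p,\mu}\le c\,n^{-2s}\left[E_{n-2s}(\Delta^s f)_{p,\mu+2s}+E_n(\Delta_0^s f)_{p,\mu}\right]
$$
for all $1\le p\le\infty$ and all $\mu$ for which polynomials have finite norm. The case $p=2$ is due to
Pi\~nar and Xu. More generally, a system of partial and angular derivatives yields such an estimate if and
only if it is elliptic. We also find the best constant for $p=2$, and the exact order of the estimate when
the angular derivatives are omitted.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper determines which derivatives of a function control its best approximation by polynomials on the
unit ball $\BB^d$ of $\RR^d$, $d\ge2$. Let $\vi(x):=\sqrt{1-\|x\|^2}$ and $\varpi_\mu:=\vi^{2\mu}$. We denote by
$L^p_\mu$ the space of complex-valued functions for which
$$
  \|f\|_{p,\mu}:=\|\vi^\mu f\|_{L^p(\BB^d)}<\infty .
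$$
Thus $L^2_\mu=L^2(\varpi_\mu,\BB^d)$. We assume throughout that
\begin{equation}\label{eq:range}
 1\le p<\infty\ \hbox{ and }\ \mu>-2/p,\qquad\hbox{or}\qquad p=\infty\ \hbox{ and }\ \mu\ge0 .
\end{equation}
The condition on $\mu$ says precisely that $L^p_\mu$ contains the polynomials. With $\Pi_n^d$ the space of
polynomials of degree at most $n$, and $\Pi_n^d=\{0\}$ for $n<0$, we define
$$
  E_n(f)_{p,\mu}:=\inf_{g\in\Pi_n^d}\|f-g\|_{p,\mu}.
$$
Besides the partial derivatives $\partial_i$ and the Laplace operator $\Delta$, we use the angular derivatives
and the Laplace-Beltrami operator,
$$
  D_{i,j}:=x_i\partial_j-x_j\partial_i,\qquad \Delta_0:=\sum_{1\le i<j\le d}D_{i,j}^2 .
$$
Derivatives are taken in the sense of distributions in the open ball, and $E_n(g)_{p,\mu}=\infty$ if the
distribution $g$ is not in $L^p_\mu$.

Pi\~nar and Xu \cite{PX} proved the estimates \eqref{eq:even} and \eqref{eq:odd} below for $p=2$ and for $f$ in
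a weighted Sobolev space, by means of Parseval's identity and an explicit orthogonal basis. For $p\ne2$, best
approximation on the ball was characterized in \cite{X05} through the spectral operator of the orthogonal
polynomials. The results closest to ours are those of Dai and Xu, which concern the uniform norm and the
measures $\varpi_{k/2-1}\,dx$ with $k\in\NN$. In \cite[Section 6]{DX10}, $E_n(f)$ is bounded by a
$K$-functional built from $\vi^r\partial_i^r$ and $D_{i,j}^r$, with an additional term $n^{-r}\|f\|$ if $r>1$. In
\cite[Section 5]{DX11}, $E_{2n}(f)$ is bounded by the errors $E_n$ of the functions $D_{i,j}^rf$ and of the angular
derivatives of an extension of $f$ to $\BB^{d+1}$. The survey \cite{X14} points out that other exponents of the
weight call for a different proof.

Our first theorem holds in the whole range \eqref{eq:range}.

\begin{thm}\label{thm:main}
Let $f\in L^p_\mu$. For $s\in\NN$ and $n\ge2s$,
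\begin{equation}\label{eq:even}
 E_n(f)_{p,\mu}\le\frac{c}{n^{2s}}\left[E_{n-2s}(\Delta^sf)_{p,\mu+2s}+E_n(\Delta_0^sf)_{p,\mu}\right].
\end{equation}
For $s\in\NN_0$ and $n\ge2s+1$,
\begin{equation}\label{eq:odd}
 E_n(f)_{p,\mu}\le\frac{c}{n^{2s+1}}\Big[\sum_{i=1}^dE_{n-2s-1}(\partial_i\Delta^sf)_{p,\mu+2s+1}
   +\sum_{i<j}E_n(D_{i,j}\Delta_0^sf)_{p,\mu}\Big].
\end{equation}
\end{thm}

Here and below, $c$ stands for a positive constant that does not depend on $f$ or $n$. Nothing is assumed about
derivatives other than those displayed. This matters for $p=1$ and $p=\infty$, where $\Delta f$ does not
control the second derivatives of $f$ even locally. The theorem is false for $0<p<1$; see Remark \ref{rem:p<1}.

Theorem \ref{thm:main} is a special case of a characterization. Let $\CP$ be a finite set of operators
$P=P(\partial)$, where $P$ is a homogeneous polynomial of degree $r(P)\ge1$. Let $\CQ$ be a finite set of
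\emph{angular operators}. Such an operator $Q$, of degree $r(Q)\ge1$, is a linear combination, with constant
coefficients, of products of at most $r(Q)$ of the $D_{i,j}$. Its symbol $\sigma_Q(u,v)$ is obtained by keeping
the products of exactly $r(Q)$ factors and replacing each $D_{i,j}$ by $u_iv_j-u_jv_i$. We call the pair
$(\CP,\CQ)$ \emph{elliptic} if
\begin{enumerate}
\item[(E1)] for every unit vector $u\in\RR^d$ there is a $P\in\CP$ with $P(u)\ne0$;
\item[(E2)] for every orthonormal pair $u,v\in\RR^d$ there is a $Q\in\CQ$ with $\sigma_Q(u,v)\ne0$.
\end{enumerate}
Let $\CN$ be the space of polynomials annihilated by every operator in $\CP\cup\CQ$.

\begin{thm}\label{thm:elliptic}
{\rm(i)} If $(\CP,\CQ)$ is elliptic, then $\dim\CN<\infty$ and, for all $f\in L^p_\mu$ and all $n\ge1$ such that
$\CN\subset\Pi_n^d$,
\begin{equation}\label{eq:general}
 E_n(f)_{p,\mu}\le c\,\Big[\sum_{P\in\CP}\frac{E_{n-r(P)}(Pf)_{p,\mu+r(P)}}{n^{r(P)}}
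   +\sum_{Q\in\CQ}\frac{E_n(Qf)_{p,\mu}}{n^{r(Q)}}\Big].
\end{equation}
If, in addition, $1<p<\infty$ and all the operators have the same degree $r$, then the left hand side can be
replaced by
\begin{equation}\label{eq:timan}
 \Big(\sum_{\ell=0}^\infty\big[2^{\ell r}E_{2^\ell n}(f)_{p,\mu}\big]^\tau\Big)^{1/\tau},\qquad \tau:=\max\{p,2\}.
\end{equation}
{\rm(ii)} If $(\CP,\CQ)$ is not elliptic, then there is no constant $c$ for which \eqref{eq:general} holds for all
$f\in C^\infty(\RR^d)$ and all large $n$, even if the errors on the right are replaced by norms.
\end{thm}

The condition $\CN\subset\Pi_n^d$ is necessary, since the right hand side of \eqref{eq:general} vanishes on $\CN$.
The refinement \eqref{eq:timan} is modeled on the sharp Jackson inequalities of \cite{DDT}. Taking pure
derivatives, we obtain the direct theorem for the $K$-functional of \cite{DX10},
$$
 K_r(f;t)_{p,\mu}:=\inf_{g\in C^r(\BB^d)}\Big\{\|f-g\|_{p,\mu}+t^r\max_i\|\partial_i^rg\|_{p,\mu+r}
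   +t^r\max_{i<j}\|D_{i,j}^rg\|_{p,\mu}\Big\},
$$
for every exponent of the weight and with no additional term.

\begin{cor}\label{cor:K}
Let $f\in L^p_\mu$ and $n\ge r\ge1$. Then
$$
 E_n(f)_{p,\mu}\le\frac c{n^r}\Big[\sum_{i=1}^dE_{n-r}(\partial_i^rf)_{p,\mu+r}+\sum_{i<j}E_n(D_{i,j}^rf)_{p,\mu}\Big],
$$
and consequently $E_n(f)_{p,\mu}\le c\,K_r(f;n^{-1})_{p,\mu}$.
\end{cor}

It was suggested in \cite[Remark 3.1]{PX} that the angular terms cannot be dropped. Theorem
\ref{thm:elliptic}(ii) confirms this, and the next result gives the exact loss.

\begin{thm}\label{thm:half}
Let $n\ge r\ge1$ and let $\partial^\alpha f\in L^p_{\mu+|\alpha|}$ for $|\alpha|\le r$. Then
\begin{equation}\label{eq:half}
 E_n(f)_{p,\mu}\le\frac c{n^{r/2}}\sum_{|\alpha|=r}E_{n-r}(\partial^\alpha f)_{p,\mu+r},
\end{equation}
and $n^{-r/2}$ cannot be replaced by any sequence that is $o(n^{-r/2})$.
\end{thm}

Finally, we find the best constant in Theorem \ref{thm:main} for $p=2$. Put $\nabla_{2s}:=\Delta^s$ and
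$D_{2s}:=\Delta_0^s$, and let $\nabla_{2s+1}f$ and $D_{2s+1}f$ be the vectors $(\partial_i\Delta^sf)_i$ and
$(D_{i,j}\Delta_0^sf)_{i<j}$. The error of a vector is the Euclidean norm of the errors of its components. For
$j,k\in\NN_0$, with $\beta=k+\frac{d-2}2$ and $(a)_s=a(a+1)\cdots(a+s-1)$, let
\begin{align*}
 a_{2s}(j,k)&:=16^s(j-s+1)_s\,(j+\mu+1)_s\,(j+\beta-s+1)_s\,(j+\beta+\mu+1)_s,\\
 a_{2s+1}(j,k)&:=a_{2s}(j,k)\left[4(j-s)(j+s+\beta+\mu+1)+2k(\mu+2s+1)\right].
\end{align*}

\begin{thm}\label{thm:L2}
Let $\mu>-1$ and $n\ge r\ge1$. The smallest constant $C_{n,r}$ such that
$$
 E_n(f)_{2,\mu}\le C_{n,r}\left[E_{n-r}(\nabla_rf)_{2,\mu+r}+E_n(D_rf)_{2,\mu}\right],\qquad f\in L^2_\mu,
$$
is given by
\begin{equation}\label{eq:Cnr}
 C_{n,r}^{-1}=\min_{2j+k\in\{n+1,n+2\}}\left\{a_r(j,k)^{1/2}+\big(k(k+d-2)\big)^{r/2}\right\}.
\end{equation}
In particular,
$$
 C_{n,2}=\frac1{(n+1)(n+d-1)}\qquad\hbox{and}\qquad\lim_{n\to\infty}n^rC_{n,r}=\max\{1,2^{r/2-1}\}.
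$$
\end{thm}

The proof of Theorem \ref{thm:elliptic} lifts functions from the ball to a sphere of higher dimension. This
device is the basis of \cite{DX10,DX11}, where the weight dictates the dimension. We take the dimension large
instead, and absorb the mismatch into a Muckenhoupt weight. The main observation is that $P(\partial)$ can be
realized by complex combinations of angular derivatives of the sphere, and that $(\CP,\CQ)$ then becomes an
elliptic system on a manifold without boundary. The classical parametrix of this system preserves the degree of
polynomials, which is why we obtain $E_n$ rather than $E_{2n}$ on the left.

Section 2 treats elliptic systems on the sphere and constructs the lifting. The results stated above are proved
in Section 3.

\section{Elliptic systems on the sphere and on the unit ball}

In the first subsection we prove an analogue of Theorem \ref{thm:elliptic}(i) on the sphere. In the second we
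associate a system on a sphere with the pair $(\CP,\CQ)$.

\subsection{Elliptic systems on the sphere}
Let $\SS^m\subset\RR^{m+1}$, $m\ge2$, be the unit sphere, with geodesic distance $\theta(X,Y)$ and
Laplace-Beltrami operator $\Delta_\SS$. Let $\CH_\ell$ be the space of spherical harmonics of degree $\ell$, and let
$\Pi_n(\SS^m)=\CH_0\oplus\cdots\oplus\CH_n$. The angular derivatives of $\RR^{m+1}$ act on $\SS^m$. They are
skew-adjoint and map each $\CH_\ell$ into itself \cite[Section 1.8]{DaiX}. If $A$ is an angular operator of degree
$r$, its principal symbol at a point $X$ and a covector $\Xi\perp X$ is $\ii^r\sigma_A(X,\Xi)$. A finite set $\CA$ of
angular operators is called elliptic if the $\sigma_A$, $A\in\CA$, have no common zero among orthonormal pairs
$X,\Xi$.

Let $1/p+1/p'=1$, and let $w$ be a weight that satisfies the Muckenhoupt condition
\begin{equation}\label{eq:Ap}
 \|w\|_{L^p(S)}\,\|w^{-1}\|_{L^{p'}(S)}\le c\,|S|\qquad\hbox{for all spherical caps }S .
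\end{equation}
The space $L^p_w$ with norm $\|F\|_{p,w}:=\|wF\|_{L^p(\SS^m)}$ then satisfies $L^\infty\subset L^p_w\subset L^1$. We write
$E_n(F)_{p,w}$ for the distance from $F$ to $\Pi_n(\SS^m)$ in this norm.

Let $\Psi^a$ be the Fr\'echet space of pseudodifferential operators on $\SS^m$ of order $a$ and type $(1,0)$. We use
the following standard facts. In (F2)--(F4) the bounds are uniform over bounded families of symbols or operators.
\begin{enumerate}
\item[(F1)] Composition is continuous from $\Psi^a\times\Psi^b$ to $\Psi^{a+b}$. The null space of a self-adjoint elliptic
$L\in\Psi^a$ is finite dimensional and consists of smooth functions. If it is trivial, then $L$ has an inverse in
$\Psi^{-a}$ \cite[Chapter I]{Sh}.
\item[(F2)] Let $\Lambda=(-\Delta_\SS+\frac{(m-1)^2}4)^{1/2}-\frac{m-1}2$, which is multiplication by $\ell$ on $\CH_\ell$. If $h$ is
a symbol of order $a$, that is, $|h^{(j)}(t)|\le c_j(1+|t|)^{a-j}$ for all $j\geq 0$, then $h(\Lambda)\in\Psi^a$
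(\cite{Str}, \cite[Chapter XII]{T}).
\item[(F3)] If $T\in\Psi^a$ and $a>-m$, then off the diagonal the kernel of $T$ is bounded by $c\,\theta(X,Y)^{-m-a}$. If
also $a<0$, then $T$ acts on $L^1$ by integration against this kernel \cite[Chapter VI, \S4]{St}.
\item[(F4)] Every $T\in\Psi^0$ is a Calder\'on-Zygmund operator \cite[Chapter VI]{St}. Hence it is bounded on $L^p_w$ if
$1<p<\infty$ and \eqref{eq:Ap} holds; see, for example, \cite{AV}.
\end{enumerate}

Fix $\eta\in C^\infty(\RR)$ with $\eta(t)=1$ for $t\le\frac12$ and $\eta(t)=0$ for $t\ge1$. The operator $V_n:=\eta(\Lambda/n)$ takes
its values in $\Pi_n(\SS^m)$.

\begin{lem}\label{lem:tail}
Let $r\ge1$ and $B\in\Psi^{-r}$. For $1\le p\le\infty$, $H\in L^p_w$ and $n\ge1$,
\begin{equation}\label{eq:tail}
 \|(I-V_n)BH\|_{p,w}\le c\,n^{-r}\|H\|_{p,w}.
\end{equation}
If $1<p<\infty$ and $\tau=\max\{p,2\}$, then
\begin{equation}\label{eq:tail2}
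 \Big(\sum_{\ell=0}^\infty\big[2^{\ell r}\|(I-V_{2^\ell n})BH\|_{p,w}\big]^\tau\Big)^{1/\tau}\le c\,n^{-r}\|H\|_{p,w}.
\end{equation}
\end{lem}

\begin{proof}
For $\rho>0$ let $M_\rho H(X):=\rho^{-m}\int_{\theta(X,Y)\le\rho}|H(Y)|\,d\sigma(Y)$. Cover $\SS^m$ by caps $S_i$ of radius $\rho$
whose doubles $2S_i$ have bounded overlap. On $S_i$, H\"older's inequality gives
$$
 M_\rho H\le\rho^{-m}\|w^{-1}\|_{L^{p'}(2S_i)}\|wH\|_{L^p(2S_i)},
$$
so that $\|wM_\rho H\|_{L^p(S_i)}\le c\|wH\|_{L^p(2S_i)}$ by \eqref{eq:Ap}. Hence $\|M_\rho H\|_{p,w}\le c\|H\|_{p,w}$, uniformly
in $\rho$.

For each $a\ge0$, the function $n^a(1-\eta(t/n))$ is a symbol of order $a$, uniformly in $n$. We take $a=r\pm1$. By
(F1) and (F2), the operators $n^{r\pm1}(I-V_n)B$ form bounded sets in $\Psi^{\pm1}$. By (F3), $(I-V_n)B$ is
therefore an integral operator whose kernel is bounded by
$$
 c\,n^{-r}\theta^{-m}\min\{n\theta,(n\theta)^{-1}\},\qquad\theta=\theta(X,Y).
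$$
Splitting the integral dyadically in $n\theta$, we obtain
$$
 |(I-V_n)BH|\le c\,n^{-r}\sum_{j\in\ZZ}2^{-|j|}M_{2^j/n}H,
$$
which proves \eqref{eq:tail}.

For \eqref{eq:tail2}, consider the finite sums $\sum_\ell\ve_\ell(2^\ell n)^r(1-\eta(t/(2^\ell n)))$ with $\ve_\ell=\pm1$. Only the
terms with $2^\ell n<2t$ are nonzero, and only those with $t\le2^\ell n\le2t$ contribute to the derivatives. These sums are
thus symbols of order $r$, uniformly in $n$, in the signs and in the number of terms. By (F1), (F2) and (F4), the
functions $G_\ell:=(2^\ell n)^r(I-V_{2^\ell n})BH$ satisfy $\|\sum_\ell\ve_\ell G_\ell\|_{p,w}\le c\|H\|_{p,w}$. The inequalities of
Minkowski and Khinchin now give
$$
 \Big(\sum_\ell\|G_\ell\|_{p,w}^\tau\Big)^{1/\tau}\le\Big\|\Big(\sum_\ell|G_\ell|^2\Big)^{1/2}\Big\|_{p,w}\le c\|H\|_{p,w}.\qedhere
$$
\end{proof}

\begin{prop}\label{prop:sphere}
Let $\CA$ be elliptic. The common null space $\CN_\CA$ of its operators is a finite dimensional space of
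polynomials. If $1\le p\le\infty$, $n\ge1$ and $\CN_\CA\subset\Pi_n(\SS^m)$, then
\begin{equation}\label{eq:sphere}
 E_n(F)_{p,w}\le c\sum_{A\in\CA}n^{-r(A)}E_n(AF)_{p,w}
\end{equation}
whenever $F$ and the distributions $AF$ belong to $L^p_w$. If $1<p<\infty$ and all $r(A)$ are equal to $r$, then the
left hand side can be replaced by $(\sum_{\ell\geq 0}[2^{\ell r}E_{2^\ell n}(F)_{p,w}]^\tau)^{1/\tau}$.
\end{prop}

\begin{proof}
Let $R=\max_A r(A)$ and
$$
 L:=\sum_{A\in\CA}A^*(I-\Delta_\SS)^{R-r(A)}A .
$$
This is a self-adjoint differential operator of order $2R$. Its principal symbol at an orthonormal pair is
$\sum_A|\sigma_A(X,\Xi)|^2>0$, so it is elliptic. Since $\la LF,F\ra\ge\sum_A\|AF\|_2^2$ for smooth $F$, the null space of
$L$ is $\CN_\CA$, which is finite dimensional by (F1). Moreover, $L$ commutes with the projection onto each $\CH_\ell$.
Hence $\CN_\CA$ is the direct sum of its intersections with finitely many $\CH_\ell$.

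Let $\proj_\CA$ be the orthogonal projection onto $\CN_\CA$. It has a smooth kernel and preserves each $\CH_\ell$. By
(F1), $L+\proj_\CA$ has an inverse $G\in\Psi^{-2R}$. As $L+\proj_\CA$ is a bijection of each finite dimensional space
$\CH_\ell$, so is $G$. Also $G\proj_\CA=\proj_\CA$. It follows that, for every distribution $F$,
\begin{equation}\label{eq:param}
 F=\proj_\CA F+\sum_{A\in\CA}B_AAF,\qquad B_A:=GA^*(I-\Delta_\SS)^{R-r(A)}\in\Psi^{-r(A)},
\end{equation}
and each $B_A$ maps $\Pi_n(\SS^m)$ into itself.

Choose $g_A\in\Pi_n(\SS^m)$ so that $H_A:=AF-g_A$ has norm $E_n(AF)_{p,w}$. By \eqref{eq:param},
$$
 F-\sum_AB_AH_A=\proj_\CA F+\sum_AB_Ag_A\in\Pi_n(\SS^m).
$$
Consequently, for every $N\ge n$,
$$
 E_N(F)_{p,w}\le\sum_A\|(I-V_N)B_AH_A\|_{p,w},
$$
and both estimates follow from Lemma \ref{lem:tail}.
\end{proof}

\subsection{Lifting from the unit ball}
Let $(\CP,\CQ)$ be elliptic and let $R$ be the largest degree of its operators. Fix $\kappa\in\NN$ with
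\begin{equation}\label{eq:kappa}
 2\kappa>\mu+R+2,
\end{equation}
and put $m=d+2\kappa-1$. We write the points of $\SS^m$ as $(x,z)\in\RR^d\times\CC^\kappa$, where
$z_a=y_{2a-1}+\ii y_{2a}$, so that $\|z\|=\vi(x)$. For $f$ on $\BB^d$, let $\wt f(x,z):=f(x)$. Define
$$
 w(x,z):=\|z\|^\gamma,\qquad\gamma:=\mu-(2\kappa-2)/p .
$$
The integration formula
$$
 \int_{\SS^m}F\,d\sigma=\int_{\BB^d}\vi(x)^{2\kappa-2}\int_{\SS^{2\kappa-1}}F(x,\vi(x)\zeta)\,d\sigma(\zeta)\,dx
$$
shows that $\|\wt f\|_{p,w}=c_0\|f\|_{p,\mu}$, where $c_0=|\SS^{2\kappa-1}|^{1/p}$.

\begin{lem}\label{lem:weight}
The weight $w$ satisfies \eqref{eq:Ap}, and $\|z\|^{-R}F\in L^1(\SS^m)$ for every $F\in L^p_w$. Furthermore, for
$f\in L^p_\mu$, $h\in L^p_{\mu+r}$, $r\in\NN_0$ and $1\le a\le\kappa$,
\begin{equation}\label{eq:compare}
 c_0E_n(f)_{p,\mu}\le E_n(\wt f)_{p,w},\qquad E_n(z_a^r\,\wt h)_{p,w}\le c_0E_{n-r}(h)_{p,\mu+r}.
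\end{equation}
\end{lem}

\begin{proof}
The function $\|z\|$ is comparable to the distance to the subsphere $\{z=0\}$, which has codimension $2\kappa$. By
\eqref{eq:range}, $\gamma>-2\kappa/p$ if $p<\infty$ and $\gamma\ge0$ if $p=\infty$. By \eqref{eq:kappa}, $\gamma+R<2\kappa/p'$. The last
inequality shows that $\|z\|^{-R}w^{-1}\in L^{p'}$, so the second assertion follows from H\"older's inequality. For a cap
$S$ of radius $\rho$ centered on $\{z=0\}$, the same inequalities give
$$
 \|w\|_{L^p(S)}\le c\rho^{\gamma+m/p},\qquad\|w^{-1}\|_{L^{p'}(S)}\le c\rho^{-\gamma+m/p'}.
$$
Any cap of radius $\rho$ either lies in a cap of radius $3\rho$ centered on $\{z=0\}$, or has its center at distance at
least $2\rho$ from $\{z=0\}$. In the latter case $w$ is comparable to a constant on it. This proves \eqref{eq:Ap}.

Averaging over the orthogonal group $O(2\kappa)$ in the variable $y$ is a contraction of $L^p_w$ that fixes $\wt f$. It maps
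a polynomial of degree at most $n$ to a polynomial in $x$ and $\|z\|^2=1-\|x\|^2$, hence to some $\wt g$ with $g\in\Pi_n^d$.
This gives the first inequality in \eqref{eq:compare}. The second holds because $|z_a|\le\vi(x)$ and
$z_a^r\,\wt g\in\Pi_n(\SS^m)$ for $g\in\Pi_{n-r}^d$.
\end{proof}

For $1\le i\le d$ and $1\le a\le\kappa$, define
$$
 Z_{i,a}:=z_a\partial_i-2x_i\frac\partial{\partial\bar z_a}
 =\big(y_{2a-1}\partial_i-x_i\partial_{y_{2a-1}}\big)+\ii\big(y_{2a}\partial_i-x_i\partial_{y_{2a}}\big).
$$
These are angular operators of degree one on $\SS^m$, and the components of $Z_a:=(Z_{1,a},\ldots,Z_{d,a})$ commute.
Since $\partial z_a/\partial\bar z_a=0$, for smooth $f$ we have
\begin{equation}\label{eq:Z}
 Z_{i,a}\big(z_a^j\wt f\,\big)=z_a^{j+1}\,\wt{\partial_if},\qquad j\in\NN_0 .
\end{equation}
Let $Y_{b,b'}:=y_b\partial_{y_{b'}}-y_{b'}\partial_{y_b}$, let $\CQ$ act in the variable $x$, and set
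$$
 \CA:=\{P(Z_a):P\in\CP,\ 1\le a\le\kappa\}\cup\CQ\cup\{Y_{b,b'}^R:1\le b<b'\le2\kappa\}.
$$

\begin{prop}\label{prop:lift}
The system $\CA$ is elliptic on $\SS^m$, and $\CN_\CA=\{\wt g:g\in\CN\}$. If $f\in L^p_\mu$, $Pf\in L^p_{\mu+r(P)}$ for
$P\in\CP$ and $Qf\in L^p_\mu$ for $Q\in\CQ$, then, as distributions on $\SS^m$,
\begin{equation}\label{eq:lift}
 P(Z_a)\wt f=z_a^{r(P)}\wt{Pf},\qquad Q\wt f=\wt{Qf},\qquad Y_{b,b'}^R\wt f=0 .
\end{equation}
\end{prop}

\begin{proof}
Suppose that all symbols vanish at an orthonormal pair $X,\Xi$. The symbols depend only on $X\wedge\Xi$, so we may
rotate the pair in its own plane. The vanishing of the symbols of the $Y_{b,b'}^R$ means that the $y$-components of
$X$ and $\Xi$ are linearly dependent. After a rotation we can therefore assume that
$$
 X=(v,z),\qquad\Xi=(u,0),\qquad\|u\|=1,\quad u\perp v .
$$
The symbol of $Z_{i,a}$ is then $z_au_i$, and that of $P(Z_a)$ is $z_a^{r(P)}P(u)$. By (E1), $z_a=0$ for every $a$. Thus
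$v,u$ is an orthonormal pair in $\RR^d$ at which every $\sigma_Q$ vanishes, contrary to (E2). Hence $\CA$ is elliptic.

For smooth $f$, the identities \eqref{eq:lift} follow from \eqref{eq:Z} and the definitions. For general $f$, they
follow by mollification on the open set $\{z\ne0\}$, which is the product of the open ball and $\SS^{2\kappa-1}$. To
extend them across $\{z=0\}$, let $A\in\CA$, let $A^t$ be its transpose, and let $H\in L^p_w\subset L^1$ be the
corresponding right hand side in \eqref{eq:lift}. Take a smooth $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and
put $\chi_\ve=\chi(\|z\|/\ve)$. For $\Phi\in C^\infty(\SS^m)$,
$$
 \int_{\SS^m}\wt f\,A^t(\chi_\ve\Phi)\,d\sigma=\int_{\SS^m}H\chi_\ve\Phi\,d\sigma .
$$
We have $|A^t(\chi_\ve\Phi)|\le c\|z\|^{-R}$ uniformly in $0<\ve<1$, and $\|z\|^{-R}\wt f\in L^1$ by Lemma \ref{lem:weight}.
Dominated convergence, as $\ve\to0$, gives $A\wt f=H$.

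By Proposition \ref{prop:sphere}, every $F\in\CN_\CA$ is a polynomial. Since $Y_{b,b'}$ is skew-adjoint, $Y_{b,b'}^RF=0$
implies $Y_{b,b'}F=0$. So $F$ is invariant under $SO(2\kappa)$, and depends only on $x$ and $\|z\|$. By averaging as in Lemma
\ref{lem:weight}, $F=\wt g$ for a polynomial $g$. By \eqref{eq:lift}, $\wt g\in\CN_\CA$ if and only if $g\in\CN$.
\end{proof}

\section{Approximation on the unit ball}

We begin with the positive results.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}{\rm(i)}]
By Propositions \ref{prop:sphere} and \ref{prop:lift}, $\dim\CN<\infty$, and $\CN\subset\Pi_n^d$ implies
$\CN_\CA\subset\Pi_n(\SS^m)$. We may assume that the right hand side of \eqref{eq:general} is finite. By Lemma
\ref{lem:weight}, Proposition \ref{prop:sphere} applies to $F=\wt f$. Together with \eqref{eq:lift}, it gives
$$
 E_n(\wt f)_{p,w}\le c\sum_{P\in\CP}\sum_{a=1}^\kappa n^{-r(P)}E_n\big(z_a^{r(P)}\wt{Pf}\big)_{p,w}
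   +c\sum_{Q\in\CQ}n^{-r(Q)}E_n\big(\wt{Qf}\big)_{p,w}.
$$
Now \eqref{eq:general} follows from \eqref{eq:compare}. If all operators in $\CP\cup\CQ$ have degree $r$, then so do all
operators in $\CA$, and the last assertion of Proposition \ref{prop:sphere} gives \eqref{eq:timan} in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:K}]
For an orthonormal pair $u,v$ we have $\sum_{i<j}(u_iv_j-u_jv_i)^2=1$. Hence the pairs
$$
 (\{\Delta^s\},\{\Delta_0^s\}),\qquad(\{\partial_i\Delta^s\},\{D_{i,j}\Delta_0^s\}),\qquad(\{\partial_i^r\},\{D_{i,j}^r\})
$$
are elliptic. Let $g\in\CN$. The $D_{i,j}$ are skew-adjoint on the polynomials in $L^2(\BB^d)$, so in each case
$D_{i,j}g=0$ for all $i<j$. Thus $g$ is a polynomial in $\|x\|^2$. Since
$\Delta\|x\|^{2j}=2j(2j+d-2)\|x\|^{2j-2}$, the degree of $g$ is less than $2s$ in the first case and less than $2s+1$ in the
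second. In the third case $\partial_1^rg=0$ forces it to be less than $r$. Theorem \ref{thm:elliptic}(i) therefore applies
for the stated values of $n$. The bound by $K_r$ follows from $E_n(f)_{p,\mu}\le\|f-g\|_{p,\mu}+E_n(g)_{p,\mu}$ for
$g\in C^r(\BB^d)$.
\end{proof}

The lower bounds use the following polynomials. We write $A\sim B$ if $c^{-1}B\le A\le cB$.

\begin{lem}\label{lem:example}
Let $u,v\in\RR^d$ be orthonormal, $\psi(x):=\la x,u\ra+\ii\la x,v\ra$ and $f_n:=\psi^{n+1}$. Then
$E_n(f_n)_{p,\mu}=\|f_n\|_{p,\mu}$. If $P$ is homogeneous of degree $r$, and $Q$ is an angular operator of degree $r$ with
$\sigma_Q(u,v)=0$, then, for $n\ge r$,
$$
 \|Pf_n\|_{p,\mu+r}\le c\,n^{r/2}\|f_n\|_{p,\mu},\qquad\|Qf_n\|_{p,\mu}\le c\,n^{r-1/2}\|f_n\|_{p,\mu}.
$$
\end{lem}

\begin{proof}
Let $O_t$ be the rotation in the plane of $u,v$ for which $\psi(O_tx)=e^{\ii t}\psi(x)$. The map
$g\mapsto\frac1{2\pi}\int_0^{2\pi}e^{-\ii(n+1)t}g(O_tx)\,dt$ is a contraction of $L^p_\mu$ that fixes $f_n$ and annihilates
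$\Pi_n^d$. This proves the first assertion.

Put $\rho=|\psi|$, and fix $b\ge0$ and $0\le j\le r$. For $p<\infty$, integration in the directions orthogonal to $u,v$ gives
$$
 \big\|(1-\rho^2)^{b/2}\rho^{n+1-j}\big\|_{p,\mu}^p=c\int_0^1t^{(n+1-j)p+1}(1-t^2)^{(\mu+b)p/2+d/2-1}\,dt .
$$
Consequently,
\begin{equation}\label{eq:beta}
 \big\|(1-\rho^2)^{b/2}\rho^{n+1-j}\big\|_{p,\mu}\sim n^{-(\mu+b)/2-d/(2p)},
\end{equation}
which also holds for $p=\infty$, as one sees by taking the maximum. Since $|Pf_n|\le cn^r\rho^{n+1-r}$ and
$\vi^2\le1-\rho^2$, the estimate of $Pf_n$ follows. By the chain rule,
$$
 |Qf_n|\le c\,n^r\rho^{n+1-r}|q|+c\,n^{r-1}\rho^{n+1-r},
$$
where the polynomial $q$ is obtained from the terms of degree $r$ in $Q$ by replacing $D_{i,j}$ with $D_{i,j}\psi$. On the
plane of $u,v$ we have $D_{i,j}\psi=\ii\psi\,(u_iv_j-u_jv_i)$, so that $q=(\ii\psi)^r\sigma_Q(u,v)=0$ there. The distance
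from $x\in\BB^d$ to this plane is at most $(1-\rho^2)^{1/2}$. Hence $|q|\le c(1-\rho^2)^{1/2}$, and \eqref{eq:beta} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}{\rm(ii)}]
If (E2) fails at $u,v$, then by Lemma \ref{lem:example} the bracket in \eqref{eq:general}, with $f=f_n$ and with norms in
place of errors, is at most $cn^{-1/2}E_n(f_n)_{p,\mu}$. So \eqref{eq:general} fails.

Suppose that $P(u)=0$ for a unit vector $u$ and all $P\in\CP$. Take a nonzero smooth $\chi$ supported in $\BB^d$, and let
$$
 f(x):=\chi(\sqrt\lambda\,x)e^{\ii\lambda\la u,x\ra},\qquad\lambda:=Nn,
$$
where the integer $N$ will be fixed below. For large $\lambda$ we have $\|f\|_{p,\mu}\sim\omega:=\lambda^{-d/(2p)}$. The Leibniz rule
and $P(u)=0$ give $\|Pf\|_{p,\mu+r(P)}\le c\lambda^{r(P)-1/2}\omega$. Since $Q$ commutes with dilations,
$\|Qf\|_{p,\mu}\le c\lambda^{r(Q)/2}\omega$. For fixed $N$, the bracket in \eqref{eq:general}, with norms in place of errors, is
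thus $O(n^{-1/2}\omega)$.

It remains to show that $E_n(f)_{p,\mu}\ge c\,\omega$. Let $\delta h(x):=h(x+\pi u/\lambda)-h(x)$. Then $\delta f+2f$ is
$O(\lambda^{-1/2})$ and is supported on a set of measure $O(\lambda^{-d/2})$. Hence
$\|\delta f\|_{L^p(\frac14\BB^d)}\ge c_1\omega$ for large $\lambda$. Let $g\in\Pi_n^d$ be a best approximation to $f$, so that
$\|g\|_{p,\mu}\le2\|f\|_{p,\mu}$. We apply the Bernstein inequality $\|\sqrt{1-t^2}\,h'\|_p\le cn\|h\|_p$, valid on $[-1,1]$ for
polynomials $h$ of degree at most $n$ \cite{DT}, on the chords of $\frac34\BB^d$ parallel to $u$. This gives
$$
 \|\delta g\|_{L^p(\frac14\BB^d)}\le\frac\pi\lambda\|\la u,\nabla g\ra\|_{L^p(\frac12\BB^d)}
 \le\frac{cn}\lambda\|g\|_{L^p(\frac34\BB^d)}\le\frac{c_2}N\,\omega ,
$$
with $c_1,c_2$ independent of $N$. Choosing $N\ge2c_2/c_1$, we conclude that
$$
 \tfrac12c_1\omega\le\|\delta(f-g)\|_{L^p(\frac14\BB^d)}\le c\,E_n(f)_{p,\mu}.\qedhere
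$$
\end{proof}

For Theorem \ref{thm:half} we need a radial average. Let $\ve=1/(2n)$ and
$$
 Jh(x):=\frac1\ve\int_{1-\ve}^1h(tx)\,dt .
$$

\begin{lem}\label{lem:J}
For $h\in L^p_{\mu+1}$ and $n\ge1$, we have $\|Jh\|_{p,\mu}\le c\sqrt n\,\|h\|_{p,\mu+1}$.
\end{lem}

\begin{proof}
Since $\vi(tx)\ge\sqrt{1-t}$,
$$
 |Jh(x)|\le\frac1\ve\int_{1-\ve}^1|(\vi h)(tx)|\frac{dt}{\sqrt{1-t}} .
$$
If $p=\infty$, the result follows from $\vi(x)^\mu\le\vi(tx)^\mu$. If $p<\infty$, we apply H\"older's inequality with respect to
$(1-t)^{-1/2}dt$, substitute $y=tx$, and use $\vi(y/t)^2\sim t-\|y\|$. This yields
$$
 \|Jh\|_{p,\mu}^p\le c\,\ve^{-(p+1)/2}\int_{\BB^d}|(\vi h)(y)|^p
  \int_{\max\{\|y\|,1-\ve\}}^1\frac{(t-\|y\|)^{\mu p/2}}{\sqrt{1-t}}\,dt\,dy .
$$
The inner integral is at most $c\sqrt\ve\,(1-\|y\|)^{\mu p/2}$. Indeed, if $1-\|y\|\ge2\ve$, then $t-\|y\|\sim1-\|y\|$. Otherwise,
since $\mu p/2>-1$, the integral over all of $[\|y\|,1]$ equals $c(1-\|y\|)^{(\mu p+1)/2}$. The lemma follows.
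\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Lemma \ref{lem:example} shows that the order cannot be improved. By iteration, it suffices to prove \eqref{eq:half} for
$r=1$. Let $g_i\in\Pi_{n-1}^d$ be a best approximation to $\partial_if$ in $L^p_{\mu+1}$, and let $h=\sum_i|\partial_if-g_i|$. We
have $Jf\in L^p_\mu$ by Lemma \ref{lem:J}, and, almost everywhere,
\begin{gather*}
 f(x)-Jf(x)=\int_{1-\ve}^1\frac{t-1+\ve}\ve\sum_{i=1}^dx_i(\partial_if)(tx)\,dt,\\
 \partial_iJf(x)=\frac1\ve\int_{1-\ve}^1t\,(\partial_if)(tx)\,dt,\qquad D_{i,j}Jf=x_i\partial_jJf-x_j\partial_iJf .
\end{gather*}
If every $\partial_if$ is replaced by $g_i$, these three expressions become polynomials of degree at most $n$, $n-1$ and $n$.
Therefore
$$
 E_n(f-Jf)_{p,\mu}\le\ve\|Jh\|_{p,\mu},\qquad
 E_{n-1}(\partial_iJf)_{p,\mu+1}+E_n(D_{i,j}Jf)_{p,\mu}\le3\|Jh\|_{p,\mu}.
$$
Applying \eqref{eq:odd} with $s=0$ to $Jf$, and then Lemma \ref{lem:J}, we obtain
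$$
 E_n(f)_{p,\mu}\le c\,n^{-1}\|Jh\|_{p,\mu}\le c\,n^{-1/2}\|h\|_{p,\mu+1}.\qedhere
$$
\end{proof}

We turn to $p=2$. Let $\la\cdot,\cdot\ra_\mu$ be the inner product of $L^2_\mu$ and let $S_N^\mu$ be the orthogonal projection
onto $\Pi_N^d$. For Sobolev functions, the next lemma follows from \cite[Lemma 3.1]{PX}.

\begin{lem}\label{lem:commute}
Let $f\in L^2_\mu$. If $P$ is real and homogeneous of degree $r$, and $Pf\in L^2_{\mu+r}$, then
$S_{N-r}^{\mu+r}Pf=PS_N^\mu f$. If $Q$ is an angular operator and $Qf\in L^2_\mu$, then $S_N^\mu Qf=QS_N^\mu f$.
\end{lem}

\begin{proof}
Let $g\in\Pi_{N-r}^d$. Since $\varpi_\mu^{-1}\partial_i(\varpi_{\mu+1}g)=\vi^2\partial_ig-2(\mu+1)x_ig$, the function
$g^*:=(-1)^r\varpi_\mu^{-1}P(\varpi_{\mu+r}g)$ belongs to $\Pi_N^d$. With $\chi$ as in the proof of Proposition \ref{prop:lift},
the test functions $\chi(\vi^2/\ve)\varpi_{\mu+r}g$ have derivatives of order $r$ bounded by $c\varpi_\mu$, uniformly in $\ve$.
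Dominated convergence gives
$$
 \la P(f-S_N^\mu f),g\ra_{\mu+r}=\la f-S_N^\mu f,g^*\ra_\mu=0 .
$$
As $PS_N^\mu f\in\Pi_{N-r}^d$, the first identity follows. The second is proved in the same way, because $Q$ and its
adjoint preserve $\Pi_N^d$ and commute with multiplication by radial functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Let $\{Y_\nu^k\}$ be an orthonormal basis of spherical harmonics of degree $k$ on $\SS^{d-1}$, extended as homogeneous
polynomials. Let $\beta=k+\frac{d-2}2$, and let $P_j^{(\mu,\beta)}$ be the Jacobi polynomial. The polynomials
$$
 U_{j,k,\nu}^\mu(x):=P_j^{(\mu,\beta)}(2\|x\|^2-1)Y_\nu^k(x),
$$
of degree $2j+k$, form an orthogonal basis of $L^2_\mu$, with
$$
 \|U_{j,k,\nu}^\mu\|_{2,\mu}^2=\frac{\Gamma(j+\mu+1)\Gamma(j+\beta+1)}{2(2j+\mu+\beta+1)\,j!\,\Gamma(j+\mu+\beta+1)} .
$$
We use the following identities from \cite[Lemmas 2.5--2.7]{PX}, in which $U=U_{j,k,\nu}^\mu$, $U_{-1,k,\nu}^{\mu+2}=0$, and $U'$ is any
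element of the same basis as $U$:
\begin{gather*}
 \Delta U=4(j+\beta+\mu+1)(j+\beta)\,U_{j-1,k,\nu}^{\mu+2},\qquad\Delta_0U=-k(k+d-2)U,\\
 \la\nabla U,\nabla U'\ra_{\mu+1}=\left[4j(j+\beta+\mu+1)+2k(\mu+1)\right]\la U,U'\ra_\mu,\\
 \sum_{i<i'}\la D_{i,i'}U,D_{i,i'}U'\ra_\mu=k(k+d-2)\la U,U'\ra_\mu .
\end{gather*}
Hence $\Delta^sU=0$ for $j<s$, whereas for $j\ge s$
\begin{gather*}
 \Delta^sU=4^s(j+\beta+\mu+1)_s(j+\beta-s+1)_s\,U_{j-s,k,\nu}^{\mu+2s},\\
 \frac{\|U_{j-s,k,\nu}^{\mu+2s}\|_{2,\mu+2s}^2}{\|U\|_{2,\mu}^2}
 =\frac{(j-s+1)_s(j+\mu+1)_s}{(j+\beta-s+1)_s(j+\beta+\mu+1)_s}.
\end{gather*}
It follows that, with $b_r(k):=(k(k+d-2))^r$,
$$
 \la\nabla_rU,\nabla_rU'\ra_{\mu+r}=a_r(j,k)\la U,U'\ra_\mu,\qquad\la D_rU,D_rU'\ra_\mu=b_r(k)\la U,U'\ra_\mu .
$$

We may assume that $E_n(f)_{2,\mu}=1$ and that the right hand side of the inequality is finite. Let $t_{j,k}$ be the
squared norm of the projection of $f$ onto the span of $\{U_{j,k,\nu}^\mu\}_\nu$. By Lemma \ref{lem:commute} and Parseval's
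identity, with all sums taken over $2j+k>n$,
$$
 \sum t_{j,k}=1,\quad E_{n-r}(\nabla_rf)_{2,\mu+r}^2=\sum t_{j,k}a_r(j,k),\quad E_n(D_rf)_{2,\mu}^2=\sum t_{j,k}b_r(k).
$$
By the concavity of the square root,
$$
 E_{n-r}(\nabla_rf)_{2,\mu+r}+E_n(D_rf)_{2,\mu}\ge\min_{2j+k>n}\left\{a_r(j,k)^{1/2}+b_r(k)^{1/2}\right\},
$$
with equality when $f$ is a multiple of a minimizing $U_{j,k,\nu}^\mu$. The expression in braces is nondecreasing in $j$ and in
$k$, so the minimum is attained with $2j+k\le n+2$. This proves \eqref{eq:Cnr}.

Write $N=2j+k$. Since $\mu>-1$,
$$
 a_2(j,k)^{1/2}+b_2(k)^{1/2}\ge4j(j+\beta)+k(k+d-2)=N(N+d-2),
$$
with equality for $j=0$. This gives $C_{n,2}$. Finally, $a_r(j,k)=(N^2-k^2)^r+O(N^{2r-1})$ and
$b_r(k)=k^{2r}+O(N^{2r-1})$. Therefore $n^{-r}C_{n,r}^{-1}$ tends to
$$
 \min_{0\le t\le1}\left\{(1-t)^{r/2}+t^{r/2}\right\}=\min\{1,2^{1-r/2}\}.\qedhere
$$
\end{proof}

\begin{rem}\label{rem:p<1}
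Let $0<p<1$ and $\mu>-2/p$. Then \eqref{eq:even} fails for every $n$ and every constant. Let $\Phi$ be a radial
fundamental solution of $\Delta^s$, and let $f_\ve=\Phi*\chi_\ve$, where $\chi_\ve$ is a radial mollifier of width $\ve$. Then
$\Delta_0f_\ve=0$ and
$$
 \|\Delta^sf_\ve\|_{p,\mu+2s}=\|\chi_\ve\|_{p,\mu+2s}=O(\ve^{d/p-d})\to0 .
$$
On the other hand, $f_\ve\to\Phi$ in $L^1(\BB^d)$ and uniformly away from the origin, hence in $L^p_\mu$. Since $\Phi$ is not a
polynomial, $E_n(f_\ve)_{p,\mu}\to E_n(\Phi)_{p,\mu}>0$. The estimate \eqref{eq:odd} fails in the same way. In that case one
mollifies a radial solution of $\Delta^s\Phi=\mathbf 1_{\frac12\BB^d}$, for which $\|\partial_i\Delta^sf_\ve\|_{p,\mu+2s+1}=O(\ve^{1/p-1})$.
\end{rem}

\end{document}
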